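\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\ba}{\mathbb{A}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cj}{\mathcal{J}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\cv}{\mathcal{V}}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\cz}{\mathcal{Z}}
\newcommand{\kh}{K_{hol}}
\newcommand{\sst}{\mathrm{sst}}
\newcommand{\cdh}{\mathrm{cdh}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sing}{Sing}
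\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator*{\colim}{colim}

\title[The Chern character of a singular variety]{The Chern character in the holomorphic $K$-theory of singular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cohen and Lima-Filho asserted that the Chern character is a rational isomorphism from the holomorphic $K$-theory of any complex projective variety to its morphic cohomology. Friedlander and Walker proved this for smooth varieties. We find the exact range of weights in which it holds for singular ones. If the singular locus of a quasi-projective variety has dimension $s$, then the weight $j$ part of the Chern character is an isomorphism in all degrees when $j>s$ or $j\le 1$, and it is injective when $j=2$. All of these bounds are sharp. For $2\le j\le s$ we give normal projective varieties on which it is not surjective, and for $3\le j\le s$ we give ones on which it has infinite dimensional kernel. Thus the Chern character is a rational ring isomorphism whenever $s\le1$, and the original assertion fails from $s=2$ on.
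\end{abstract}
\maketitle

\section*{Introduction}

Spaces of algebraic maps out of a complex projective variety $X$ give rise to two cohomology theories. Maps to Grassmannians yield, after group completion, the holomorphic (or semi-topological) $K$-groups
$$
\kh^{-q}(X)=\pi_q\bigl(\Mor(X,\bz\times BU)^+\bigr)
$$
of \cite{CL2,FW3}. Maps to symmetric products of projective spaces yield the morphic cohomology groups $L^jH^n(X)$ of Friedlander and Lawson \cite{FL1}. The two are linked by the Chern character of \cite{CL1},
$$
ch:\kh^{-q}(X)\otimes\bq\longrightarrow\bigoplus_{j\ge0}L^jH^{2j-q}(X)\otimes\bq .
$$

The main theorem of Cohen and Lima-Filho \cite[Theorem 1]{CL2} asserts that $ch$ is an isomorphism of graded rings for every projective variety. For smooth quasi-projective varieties, Friedlander and Walker later proved this by a different method \cite{FW4}, and with Haesemeyer they refined it to an integral spectral sequence \cite{FHW}. We know of no other proof for singular varieties. In this paper we show that the assertion is false in general, and we determine the weights in which it is true in terms of the dimension of the singular locus.

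The Adams operations split $\kh^{-q}(X)\otimes\bq$ into summands $\kh^{-q}(X)^{(j)}$ of weight $j\ge0$, and $ch$ is the direct sum of maps
$$
ch_j:\kh^{-q}(X)^{(j)}\longrightarrow L^jH^{2j-q}(X)\otimes\bq .
$$
Our main result holds for quasi-projective varieties, which may be reducible or non-normal. The conventions are fixed in Section 1.

\begin{theorem}\label{T:main}
Let $X$ be a quasi-projective variety whose singular locus has dimension $s$.
\begin{enumerate}
\item If $j>s$ or $j\le1$, then $ch_j$ is an isomorphism for every $q\ge0$.
\item The map $ch_2$ is injective for every $q\ge0$.
\end{enumerate}
In particular $ch$ is an isomorphism of graded rings if $s\le1$, and it is injective if $s\le2$.
\end{theorem}

So $ch$ is an isomorphism for all surfaces, all normal threefolds, and all varieties with isolated singularities. The proof shows that it is also an isomorphism for all affine varieties. The next theorem says that no further pair $(j,s)$ can be added to Theorem \ref{T:main}, either for surjectivity or for injectivity. Let $E$ be an elliptic curve defined over $\overline\bq$. The varieties below are normal and projective, with only quotient singularities, and their singular loci have dimension $s$.

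\begin{theorem}\label{T:sharp}
Let $2\le j\le s$.
\begin{enumerate}
\item If $0\le q\le j-2$ and $X=SP^2(\bp^2)\times E^q\times\bp^{s-2-q}$, then $ch_j$ does not map $\kh^{-q}(X)^{(j)}$ onto $L^jH^{2j-q}(X)\otimes\bq$.
\item If $j\ge3$ and $X=SP^2(\bp^2)\times E\times\bp^{s-3}$, then the kernel of $ch_j$ on $\kh^0(X)^{(j)}$ has infinite dimension over $\bq$.
\end{enumerate}
\end{theorem}

Hence \cite[Theorem 1]{CL2} fails in every degree $q$. Its proof relies on the claim in \cite[\S3]{CL2} that holomorphic and topological $K$-theory agree on $SP^r(\bp^k)$. That claim is obtained by exchanging group completion with the fixed points of a finite group, and Lemma \ref{L:obstruction} below shows that it is false for $SP^2(\bp^2)$. What remains true for all varieties is the following. Let $b\in\kh^{-2}(\pt)$ be the Bott class.

\begin{corollary}\label{C:bott}
If the singular locus of $X$ has dimension $s\ge1$, then the kernel and cokernel of $ch$ are annihilated by $b^{s-1}$. So for every quasi-projective variety, $ch$ becomes an isomorphism when $b$ is inverted.
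\end{corollary}

For a weight $2\le j\le s$ we do not settle every individual degree. Surjectivity for $q\ge j-1$ is left open, as is injectivity for $q>0$ when $j\ge3$.

Several of our tools have earlier sources. The plan of comparing the two theories on their representing objects is that of \cite{CL2}. That connective $K$-theory is determined by smooth varieties goes back to Fulton \cite{Fu1} for $K_0$, and to Bhatt and Lurie for affine schemes (see \cite[Appendix A]{EHKSY}). Presentations of relative cycles by symmetric powers are used by Voevodsky \cite{V}, and by Zhang \cite{Z} to compare motives over singular bases. The theories in \cite{Z} are sheafified and stabilized, whereas ours are not. We control negative $K$-groups by differential forms, following \cite{CHSW,CHW} and the motivic refinement of Elmanto and Morrow \cite{EM}; see \cite{BPS} for recent results of this kind. Our moving lemma adapts the projecting cone method of Friedlander and Lawson \cite{FL2}. The use of K\"ahler differentials to obstruct Chern classes on singular varieties goes back to Bloch \cite[Appendix A]{J}; see also \cite{AK,ACK}.

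In Section 1 we express both theories as realizations of presheaves. In Section 2 we construct the Chern character on these presheaves and treat the weights $j\le1$. Section 3 proves that $ch_j$ is an isomorphism for varieties that are affine over $\bp^{j-1}$. Section 4 uses a moving lemma to show that it is enough for a neighborhood of the singular locus to be of this kind. Section 5 deals with weight two and completes the proofs of Theorem \ref{T:main} and Corollary \ref{C:bott}. Theorem \ref{T:sharp} is proved in Section 6.

\section{Holomorphic $K$-theory and morphic cohomology as realizations}

Here we put the two theories in a common form and record the results that we quote.

A \emph{variety} is a seminormal (in particular reduced) quasi-projective scheme over $\bc$, and $\cv$ is the category of varieties. Seminormality costs nothing. When maps are taken to be continuous algebraic maps, as in \cite{FW3}, both theories depend only on the seminormalization, whose singular locus has no larger dimension. Points are closed points.

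A \emph{presheaf} takes values in the derived $\infty$-category of $\bq$, which we identify with rational spectra, and $\pi_n=H^{-n}$. We write $\bq[Y]$ for the presheaf $X\mapsto\bq[\Mor(X,Y)]$. The Suslin construction $C_*F(X)=|F(X\times\Delta^\bullet)|$ is the universal $\ba^1$-invariant presheaf under $F$.

Let $\real$ be the colimit preserving functor, defined on presheaves on smooth affine varieties, that sends $\bq[U]$ to the singular chains of $U(\bc)$. Its right adjoint sends a vector space $\Lambda$ to the presheaf of singular cochains $C^*(-;\Lambda)$. That presheaf is $\ba^1$-invariant, has no cohomology in negative degrees, and satisfies $h$-descent. This gives the following standard facts (compare \cite[\S3]{Bl} and \cite{FW4}).
\begin{itemize}
\item[(R1)] $\real F\simeq\real C_*F$.
\item[(R2)] $\real D=0$ if $D$ is a presheaf of vector spaces whose $h$-sheafification is zero.
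\item[(R3)] If $F$ is connective, so is $\real F$. In that case $\pi_0\real F$ is the quotient of $\pi_0F(\pt)$ by the differences $\xi|_u-\xi|_{u'}$, where $\xi\in\pi_0F(U)$, $U$ is connected, and $u,u'\in U$.
\end{itemize}
For a presheaf $F$ on $\cv$ put $F^\sst(X)=\real\bigl(U\mapsto F(X\times U)\bigr)$.

We use the following description of the group completion of a presheaf $A$ of $E_\infty$-monoids:
\begin{equation}\label{E:bar}
A^{+}\otimes\bq\simeq\colim_k\ \widetilde C_*(B^kA;\bq)[-k].
\end{equation}
Here $\widetilde C_*(-;\bq)$ denotes reduced chains, and the iterated bar construction $B^kA$ is the realization of a simplicial object whose terms are powers of $A$. If $A$ is discrete, $A^+$ is its Grothendieck group.

\begin{definition}
A \emph{cocycle} on $X$, with values in $\bp^j$, is a morphism $X\to\coprod_eSP^e(\bp^j)$. Let $F_j(X)$ be the Grothendieck group of the monoid of cocycles, tensored with $\bq$. Put $F_{-1}=0$ and $M_j=F_j/F_{j-1}$. Let $K^{cn}$ be connective algebraic $K$-theory, tensored with $\bq$. Set
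$$
\kh^{-q}(X)\otimes\bq=\pi_q(K^{cn})^\sst(X),\qquad L^jH^{2j-q}(X)\otimes\bq=\pi_qM_j^\sst(X).
$$
\end{definition}

These are the singular semi-topological theories of Friedlander and Walker. For projective $X$ they are the groups defined by mapping spaces. For $K$-theory this follows from \cite[Theorem 1.4]{FW2}, \cite[Theorem 2.3]{AH} and \cite[Theorem 3.18]{Bl}. For cocycles, $\Mor(X\times-,SP^e(\bp^j))$ is represented by a scheme $T$ with $T(\bc)$ the mapping space, and $\real\bq[T]$ is the chain complex of $T(\bc)$ by \cite[Theorem 3.18]{Bl}. So \eqref{E:bar} identifies $F_j^\sst(X)$ with the rationalized group completion of the space of cocycles.

Until Section 6, differential forms are taken over $\bq$ unless marked otherwise. We write $L\Omega$ for the derived de Rham complex and $\widehat{L\Omega}$ for its Hodge completion. We quote the following from \cite[Theorems 1.1, 1.4, 1.6 and \S4]{EM}. See also \cite[\S4]{Bo} for the splitting. In the notation of \cite{EM}, $K^{(j)}=\bq(j)^{\mathrm{mot}}[2j]$ and $H_j=\bq(j)^{\cdh}[2j]$.

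\begin{theorem}[Elmanto--Morrow]\label{T:EM}
On finite dimensional noetherian $\bq$-schemes, rational nonconnective $K$-theory splits naturally and multiplicatively as a sum of Zariski sheaves $\bigoplus_{j\ge0}K^{(j)}$, the Adams eigenspaces.
\begin{enumerate}
\item $H_j:=C_*K^{(j)}$ is also the cdh sheafification of $K^{(j)}$. For a smooth variety $X$, the complex $K^{(j)}(X)\simeq H_j(X)$ is the motivic complex $R\Gamma(X,\bq(j))[2j]$. It is connective, and its $\pi_0$ is $CH^j(X)_\bq$.
\item There is a natural cartesian square, compatible with products,
$$
\begin{CD}
K^{(j)}(X)@>>>R\Gamma(X,\widehat{L\Omega}^{\ge j})[2j]\\
@VVV @VVV\\
H_j(X)@>>>R\Gamma_\cdh(X,\widehat{L\Omega}^{\ge j})[2j].
\end{CD}
$$
The cofiber of its left vertical map is
$$
N_j(X)=\cone\bigl(R\Gamma(X,L\Omega^{<j})\to R\Gamma_\cdh(X,\Omega^{<j})\bigr)[2j-1].
$$
\end{enumerate}
\end{theorem}

On a smooth variety, the resulting map $K_0(X)\to CH^j(X)_\bq$ is the classical $ch_j$. We put
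$$
A_j=\tau_{\ge0}K^{(j)},\qquad\kh^{-q}(X)^{(j)}=\pi_qA_j^\sst(X),
$$
so that $K^{cn}=\bigoplus_jA_j$.

On smooth varieties $M_j$ is $\bq_{tr}(\bp^j)/\bq_{tr}(\bp^{j-1})$, whose motive is $\bq(j)[2j]$. This gives a map $M_j\to H_j$ there. By resolution of singularities the cdh sheaf $H_j$ is right Kan extended from smooth varieties, so this map extends uniquely to $\cv$.

A \emph{quotient variety} is a variety $M/G$ with $M$ smooth, possibly disconnected, and $G$ finite. This class is closed under products and finite disjoint unions. If $Y'\to M/G$ is smooth, then $Y'=(Y'\times_{M/G}M)/G$ is again a quotient variety.

\begin{lemma}\label{L:quot}
Let $Y=M/G$ be a quotient variety. Then
$$
H_j(Y)\simeq H_j(M)^G,\qquad R\Gamma_\cdh(Y,\Omega^i)\simeq R\Gamma(M,\Omega^i)^G,
$$
and $C_*M_j(Y)\to H_j(Y)$ is an equivalence.
\end{lemma}

\begin{proof}
The first equivalence is $h$-descent for rational motivic cohomology \cite[\S3.3 and Theorem 14.3.4]{CD}. For forms over $\bc$, the second is Du Bois's computation for finite quotients \cite{DB}; see \cite{HJ} for the cdh formulation. The case of forms over $\bq$ follows from the finite filtration with graded pieces $\Omega^a_{\bc/\bq}\otimes_\bc\Omega^{i-a}_{-/\bc}$.

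Cocycles on $Y\times\Delta^n$ are the invariant cocycles on $M\times\Delta^n$, so $C_*M_j(Y)\simeq C_*M_j(M)^G$. Finally, $C_*M_j(M)\simeq H_j(M)$ by \cite[Theorem 8.1]{FV}. That theorem says that on a smooth quasi-projective variety the unsheafified Suslin complex of equidimensional cycles computes the hypercohomology of its sheafification. We apply it to zero-cycles on $\bp^j$ and on $\bp^{j-1}$.
\end{proof}

\section{Representing varieties and the Chern character}

In this section we construct $ch_j$ as a map of presheaves and show that it is an isomorphism for $j\le1$.

\begin{definition}
Let $\cs$ be a class of varieties. A presheaf is \emph{built from} $\cs$ if it belongs to the smallest class that contains $\bq[Y]$ for all $Y\in\cs$ and is closed under colimits and shifts. Such a class is also closed under retracts. We use the same terminology on the category of varieties affine over a fixed base.
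\end{definition}

\begin{lemma}\label{L:formal}
Let $F$ and $F'$ be built from $\cs$.
\begin{enumerate}
\item If $D\to D'$ is an equivalence on every $Y\in\cs$, then $\Map(F,D)\simeq\Map(F,D')$.
\item If $C_*F\to C_*F'$ is an equivalence on every $Y\in\cs$, then it is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
The presheaves $F$ for which (1) holds on mapping spectra include the $\bq[Y]$ and are closed under colimits and shifts. For (2), the cofiber $D$ is $\ba^1$-invariant and vanishes on $\cs$. By (1) the mapping spectra from $F$ and $F'$ to $D$ vanish. Hence so do those from $C_*F$ and $C_*F'$, and therefore that from $D$ itself. So $D=0$.
\end{proof}

\begin{lemma}\label{L:atlas}
Let $\cx$ be a presheaf of groupoids, and let $\cj$ be a full subcategory of the representable objects over $\cx$ that is closed under fiber products over $\cx$. If every map from a representable object to $\cx$ factors through an object of $\cj$, then $\cx\simeq\colim_{Y\in\cj}Y$ as presheaves of spaces.
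\end{lemma}

\begin{proof}
The homotopy fiber of $\colim_\cj Y(X)\to\cx(X)$ over $\xi$ is the nerve of the category of factorizations of $\xi$ through $\cj$. This category is nonempty and has binary products, so its nerve is contractible.
\end{proof}

\begin{proposition}\label{P:built}
The presheaf $A_j$ is built from smooth varieties. The presheaf $M_j$ is built from quotient varieties, and from smooth varieties if $j\le1$.
\end{proposition}

\begin{proof}
Each power of the monoid of cocycles is an increasing union of presheaves represented by finite disjoint unions of products of the $SP^e(\bp^j)$. These are quotient varieties, and they are smooth if $j\le1$. By \eqref{E:bar} this proves the claims for $F_j$, and hence for $M_j$.

The spectrum $K^{cn}[1]$ is obtained by applying \eqref{E:bar} to the Waldhausen construction $|S_\bullet\Vect|$ with the operation of direct sum. Here $S_n\Vect(X)$ is the groupoid of flags $\mathcal E_1\subset\dots\subset\mathcal E_n$ of vector bundles and subbundles on $X$. So it suffices to write each $\cx=(S_n\Vect)^k$ as a colimit of smooth varieties. We apply Lemma \ref{L:atlas} to the category of all smooth varieties over $\cx$. The fiber product of $Y$ and $Y'$ over $\cx$ is a scheme of isomorphisms of flags. It is smooth and affine over $Y\times Y'$, and so it is a smooth variety.

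It remains to see that a flag on a connected variety $X$ is pulled back from a smooth variety. Embed $X$ in some $\bp^N$, and choose $m$ so that all the $\mathcal E_i(m)$ are globally generated. Choose finite dimensional generating subspaces $V_i\subset H^0(\mathcal E_i(m))$ with $V_1\subset\dots\subset V_n$. The surjection $V_n\otimes\co\to\mathcal E_n(m)$ maps $X$ to the locus $O$, in a Grassmannian of quotients of $V_n$, on which the image of each $V_i$ has the rank of $\mathcal E_i$. This locus is an orbit of the stabilizer of $V_\bullet$, so it is smooth. The flag is pulled back from $O\times\bp^N$.

Thus $K^{cn}$ is built from smooth varieties, and so is its summand $A_j$.
\end{proof}

By Lemma \ref{L:quot}, the map $C_*M_j\to H_j$ is an equivalence on smooth varieties. So Lemma \ref{L:formal}(1) and Proposition \ref{P:built} justify the following definition.

\begin{definition}
The map $ch_j:A_j\to C_*M_j$ is the unique lift of $A_j\to H_j$. By (R1) it induces $ch_j:A_j^\sst(X)\to M_j^\sst(X)$.
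\end{definition}

This is the Chern character of \cite{CL1,CL2}. Indeed, for projective $X$ the group completion theorem shows that $\kh^{-q}(X)\otimes\bq$ is spanned by the images of the groups $H_q(\Mor(X,Gr);\bq)$, where $Gr$ runs through the Grassmannians. On these images both maps are given by composition with a rational class of cocycles on $Gr$. Since $L^jH^{2j}(Gr)=H^{2j}(Gr)$, that class is determined by compatibility with the topological Chern character.

The map $ch$ is multiplicative. The presheaf $M_i\otimes M_j$ is built from quotient varieties, so the product $H_i\otimes H_j\to H_{i+j}$ has a unique lift $M_i\otimes M_j\to C_*M_{i+j}$. The join product of morphic cohomology is such a lift, since it gives the motivic product on smooth varieties \cite{FW1}. The two resulting maps $A_i\otimes A_j\to C_*M_{i+j}$ agree in $H_{i+j}$. As $A_i\otimes A_j$ is built from smooth varieties, they are homotopic.

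\begin{corollary}\label{C:low}
The map $ch_j:A_j^\sst(X)\to M_j^\sst(X)$ is an equivalence if $X$ is smooth or if $j\le1$.
\end{corollary}

\begin{proof}
On smooth varieties both $C_*A_j$ and $C_*M_j$ agree with $H_j$. For $j\le1$ apply Lemma \ref{L:formal}(2) and Proposition \ref{P:built}.
\end{proof}

\section{Varieties that are affine over a projective space}

Fix $j\ge1$, and put $B=\bp^{j-1}$, with coordinates $t_1,\dots,t_j$. Let $\cc$ be the category of varieties equipped with an affine morphism to $B$. Our aim in this section is the following.

\begin{theorem}\label{T:affine}
If $V\in\cc$, then $ch_j:A_j^\sst(V)\to M_j^\sst(V)$ is an equivalence.
\end{theorem}

We first treat quotient varieties, and then show that the general case is determined by them.

\begin{lemma}\label{L:conn}
If $Y\in\cc$ is a quotient variety, then $C_*A_j(Y)\to C_*M_j(Y)$ is an equivalence.
\end{lemma}

\begin{proof}
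Write $Y=M/G$. Both $Y$ and $M$ are separated and are covered by $j$ affine open sets. So $R\Gamma(Y,L\Omega^i)$ and $R\Gamma_\cdh(Y,\Omega^i)\simeq R\Gamma(M,\Omega^i)^G$ have no cohomology above degree $j-1$. It follows that $R\Gamma(Y,L\Omega^{<j})$ and $R\Gamma_\cdh(Y,\Omega^{<j})$ have none above degree $2j-2$. Therefore $\pi_nN_j(Y)=0$ for $n\le0$.

Since $H_j(Y)\simeq H_j(M)^G$ is connective, Theorem \ref{T:EM}(2) shows that $K^{(j)}(Y)$ is connective. The same holds for each $Y\times\Delta^n$. Hence $C_*A_j(Y)=C_*K^{(j)}(Y)=H_j(Y)$, and Lemma \ref{L:quot} finishes the proof.
\end{proof}

\begin{lemma}\label{L:restrict}
For any quotient variety $Y$, the restriction of $\bq[Y]$ to $\cc$ is built from the quotient varieties that lie in $\cc$.
\end{lemma}

\begin{proof}
The restriction of $Y$ is the presheaf $V\mapsto\Mor_B(V,Y\times B)$. Let $\cj$ be the category of smooth morphisms $Y'\to Y\times B$ with $Y'$ affine over $B$. Its objects are quotient varieties, and it is closed under fiber products over $Y\times B$. By Lemma \ref{L:atlas} it suffices to factor a given $f:V\to Y$, with $V\in\cc$, through an object of $\cj$.

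Choose a line bundle $\cl$ on $Y$ and sections $g_1,\dots,g_r$ such that the sets $\{g_a\ne0\}$ are affine and cover $Y$. On the affine open set $\{t_i\ne0\}\subset V$ we can write $1=\sum_av_{ia}f^*g_a$. Clearing denominators, we find $m$ and sections $u_{ia}\in H^0(V,f^*\cl^{-1}(m))$ with
\begin{equation}\label{E:torsor}
\sum_ag_au_{ia}=t_i^m,\qquad 1\le i\le j.
\end{equation}
Let $Y'$ be the subscheme defined by \eqref{E:torsor} in the total space of $(\cl^{-1}\boxtimes\co(m))^{\oplus jr}$ over $Y\times B$. Then $V\to Y\times B$ lifts to $Y'$. The $g_a$ have no common zero, so $Y'$ is a torsor under a vector bundle on $Y\times B$, and in particular is smooth over $Y\times B$.

On the part of $Y'$ over $\{t_i\ne0\}$, the functions $g_au_{ia}/t_i^m$ add up to $1$. The nonvanishing locus of each is a principal open subset of the affine scheme lying over $\{g_a\ne0\}\times\{t_i\ne0\}$. So this part of $Y'$ is affine, and $Y'\in\cj$.
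\end{proof}

\begin{proof}[Proof of Theorem \ref{T:affine}]
Restriction to $\cc$ commutes with colimits and with $C_*$. By Proposition \ref{P:built} and Lemma \ref{L:restrict}, the restrictions of $A_j$ and $M_j$ are built from the quotient varieties in $\cc$. By Lemmas \ref{L:conn} and \ref{L:formal}(2), the map $C_*A_j\to C_*M_j$ is an equivalence on all of $\cc$. If $U$ is smooth and affine then $V\times U\in\cc$, so the theorem follows from (R1).
\end{proof}

An affine variety belongs to $\cc$ for every $j\ge1$, by means of a constant map. So $ch$ is an isomorphism for all affine varieties.

\section{A moving lemma and the Chern character in high weights}

We now show that the hypothesis of Theorem \ref{T:affine} is needed only near the singular locus.

\begin{theorem}\label{T:high}
Let $j\ge1$. Suppose that $\Sing X$ has an open neighborhood $V\subset X$ that admits an affine morphism to $\bp^{j-1}$. Then $ch_j:A_j^\sst(X)\to M_j^\sst(X)$ is an equivalence. Such a neighborhood exists if $j>\dim\Sing X$.
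\end{theorem}

The proof rests on a Mayer--Vietoris property of cocycles. Write $X^\circ$ for the smooth locus of $X$ and $V^\circ=V\cap X^\circ$.

\begin{proposition}\label{P:MV}
Let $X$ have pure dimension, and let $V\subset X$ be any open set containing $\Sing X$. For every $j\ge1$ the following square is cartesian:
$$
\begin{CD}
F_j^\sst(X)@>>>F_j^\sst(V)\\
@VVV @VVV\\
F_j^\sst(X^\circ)@>>>F_j^\sst(V^\circ).
\end{CD}
$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T:high}, assuming Proposition \ref{P:MV}]
By Corollary \ref{C:low} we may take $j\ge2$. Suppose first that $X$ has pure dimension. By the proposition, the corresponding square for $M_j^\sst$ is cartesian. For $U$ smooth, the Mayer--Vietoris square of $K^{(j)}$ for the cover of $X\times U$ by $V\times U$ and $X^\circ\times U$ is cartesian. It remains so on passing to connective covers, because $CH^j(X^\circ\times U)\to CH^j(V^\circ\times U)$ is onto. So the square for $A_j^\sst$ is cartesian too. Now $ch_j$ is an equivalence on $V$ by Theorem \ref{T:affine}, and on $X^\circ$ and $V^\circ$ by Corollary \ref{C:low}. Hence it is an equivalence on $X$.

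In general, let $X_i$ be the irreducible components of $X$, let $d_i=\dim X_i$, and let $d=\dim X$. Let $X'$ be the seminormalization of $\bigcup_iX_i\times\ba^{d-d_i}\subset X\times\ba^d$. It has pure dimension $d$, and the zero section makes $X$ a retract of $X'$. The preimage of $V$ in $X'$ is affine over $V$ and contains $\Sing X'$. So the theorem holds for $X'$, and therefore for $X$.

For the last assertion, take a projective closure $\overline X$ of $X$. For large $m$, the sections of $\co(m)$ that vanish on $\overline X\setminus X$ have no base point in $X$. If $j>\dim\Sing X$, then $j$ general such sections $t_1,\dots,t_j$ have no common zero on $\Sing X$. The sets $\{t_i\ne0\}$ are affine and lie in $X$, and their union is the required $V$.
\end{proof}

To prove Proposition \ref{P:MV} we regard cocycles as cycles. A cocycle on a variety $W$ determines, and is determined by, an effective cycle on $W\times\bp^j$ each of whose components is finite and surjective over a component of $W$. Conversely, such a cycle defines a cocycle on the normalization of $W$ \cite[Theorem 6.8]{SV1}. By seminormality, this descends to $W$ exactly when it is constant on the fibers of the normalization map. Being a cocycle is therefore a local condition on $W$, and we have:
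\begin{itemize}
\item[(C)] If $Z$ and $Z'$ are effective cycles and both $Z$ and $Z+Z'$ are cocycles, then $Z'$ is a cocycle.
\end{itemize}

Let $d=\dim X$ and fix a projective closure $\overline X$. Put
$$
P=\overline X\times\bp^j,\qquad n=d+j,\qquad P_x=\{x\}\times\bp^j .
$$
For $U$ smooth, affine and connected, let $\cz(U)$ be the space of rational cycles on $U\times P$ whose components have dimension $\dim U+d$ and meet each $\{u\}\times P$ in dimension at most $d$. Extend this additively to disconnected $U$. It is the usual presheaf of equidimensional cycles, with pullbacks given by intersection products \cite{SV2,FV}.

For an open set $W\subset X$, let $\cz_W(U)\subset\cz(U)$ be spanned by the effective integral cycles that restrict to cocycles on $U\times W$. We call these cycles the \emph{generators} of $\cz_W$. Let $D_W(U)\subset\cz_W(U)$ consist of the cycles supported in $U\times(\overline X\setminus W)\times\bp^j$. Restriction gives an injection of presheaves
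\begin{equation}\label{E:restr}
\cz_W/D_W\longrightarrow F_j(W\times-).
\end{equation}
Its compatibility with pullbacks can be checked over the smooth locus of $W$, where both pullbacks are the same intersection product.

The map \eqref{E:restr} is $h$-locally onto. Indeed, given a cocycle on $U\times W$, take the closure of its cycle in $U\times P$. By flattening and resolution of singularities there is a proper birational map $U'\to U$, with $U'$ smooth, over which the strict transform is equidimensional. The strict transform restricts to the pulled back cocycle, since both are equidimensional over $U'$ and they agree over its generic point. By (R2),
\begin{equation}\label{E:cycles}
F_j^\sst(W)\simeq\real(\cz_W/D_W),
\end{equation}
naturally in $W$.

\begin{lemma}[Moving lemma]\label{L:move}
If $V\supset\Sing X$, then $C_*(\cz_V/\cz_X)=0$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{P:MV}, assuming Lemma \ref{L:move}]
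Apply the lemma to $V\subset X$ and to $V^\circ\subset X^\circ$, with the same $\overline X$. Then $\cz_X\to\cz_V$ and $\cz_{X^\circ}\to\cz_{V^\circ}$ become equivalences under $\real$, so the square formed by these four presheaves becomes cartesian. An irreducible set contained in a union of two closed sets lies in one of them. Hence $D_{V^\circ}=D_V+D_{X^\circ}$, and clearly $D_X=D_V\cap D_{X^\circ}$. So the square of the $D_W$ is cartesian as well. Now use \eqref{E:cycles}.
\end{proof}

The moving lemma needs a supply of projections in general position. Let $L=\co_{\overline X}(1)\boxtimes\co(1)$, a very ample line bundle on $P$, and put $\Gamma_m=H^0(P,L^m)^{n+1}$. An element $\pi\in\Gamma_m$ with no zeros defines a finite morphism $\pi:P\to\bp^n$, and a general element has no zeros. For a cone $C\subset\bc^{n+1}$ and $\tau\in\Gamma_m$, the condition $\tau(p)\in C$ makes sense.

\begin{lemma}\label{L:generic}
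Let $S$ be a variety, let $e\ge1$, and let $\Sigma\subset S\times P$ be closed. Suppose that $\dim\Sigma_u\le d$ and $\dim(\Sigma_u\cap P_x)\le e$ for all $u\in S$ and $x\in X$. Then there are $m$ and $\pi,\sigma\in\Gamma_m$, where $\pi$ has no zeros, such that the following hold for all $u\in S$.
\begin{enumerate}
\item For every $x\in\overline X$ the following set is finite:
$$
\Theta_{u,x}=\{p\in P_x:\pi(p)=\pi(z)\text{ in $\bp^n$ for some }z\in\Sigma_u,\ z\ne p\}.
$$
\item For every $x\in X^\circ$, the points of $\Sigma_u\cap P_x$ at which $\pi$ is not \'etale form a set of dimension at most $e-1$.
\item Let $C_u\subset\bc^{n+1}$ be the cone over $\pi(\Sigma_u)$. For every $x\in\overline X$ and $t\ne0$, only finitely many $p\in P_x$ satisfy $(\pi+t\sigma)(p)\in C_u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $c=\dim S+d$, $r=c+2$, $m=2r$, and $\Gamma=\Gamma_m$. Sections of $L^m$ take arbitrary values at any $2r$ distinct points, and have arbitrary $1$-jets at any $r$ distinct smooth points. In each case we exhibit a constructible set $I$ over $\Gamma$ whose fiber over every bad element has dimension at least $\dim I-\dim\Gamma+2$. The bad elements then lie in a constructible set of codimension at least $2$.

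(1) Let $I$ consist of the tuples $(\pi,u,x,p_1,z_1,\dots,p_r,z_r)$ in which $\pi$ has no zeros, the $2r$ points $p_a\in P_x$ and $z_a\in\Sigma_u$ are distinct, and $\pi(p_a)=\pi(z_a)$ in $\bp^n$. Each of these equations imposes $n$ conditions on $\pi$, and they are independent. So
$$
\dim I\le\dim\Gamma+c+r(j+d)-rn=\dim\Gamma+c.
$$
If $\Theta_{u,x}$ is infinite, there is an irreducible curve of pairs $(p,z)$ as in its definition along which $p$ is not constant. Since $\pi$ is finite, $z$ is not constant either. A general $r$-tuple of such pairs consists of $2r$ distinct points, so the fiber of $I$ over $\pi$ has dimension at least $r=c+2$.

(2) Let $I$ consist of the tuples $(\pi,u,x,p_1,\dots,p_r)$ in which $\pi$ has no zeros, $x\in X^\circ$, the $p_a\in\Sigma_u\cap P_x$ are distinct, and $\pi$ is not \'etale at any $p_a$. The last condition is the vanishing of the determinant of the $1$-jet of $\pi$ at each $p_a$. So $\dim I\le\dim\Gamma+c+re-r$. The fiber over a bad $\pi$ has dimension at least $re$.

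(3) Fix $\pi$ satisfying (1) and (2). Each $C_u$ has codimension at least $j$. Let $I$ consist of the tuples $(\tau,u,x,p_1,\dots,p_r)$ with distinct $p_a\in P_x$ and $\tau(p_a)\in C_u$. Then $\dim I\le\dim\Gamma+c+rj-rj$. Call $\tau$ bad if for some $(u,x)$ infinitely many $p\in P_x$ satisfy $\tau(p)\in C_u$. The fiber over a bad $\tau$ has dimension at least $r$, so the bad $\tau$ lie in codimension at least $2$. The elements $(\tau-\pi)/t$, with $\tau$ bad and $t\ne0$, then lie in codimension at least $1$. Choose $\sigma$ outside this set.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:move}]
Let $\cz^e\subset\cz_V$ be spanned by those generators whose support has fibers of dimension at most $e$ over $U\times X$. We call these the generators of $\cz^e$. Then $\cz^j=\cz_V$. Also $\cz^0=\cz_X$, because $X=V\cup X^\circ$ and $U\times X^\circ$ is normal. So it suffices to show that $C_*(\cz^e/\cz^{e-1})=0$ for $e\ge1$.

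Let $\mathcal F'$ be the subpresheaf generated by finitely many generators of $\cz^{e-1}$. Let $\mathcal F$ be generated by these and finitely many generators of $\cz^e$. Then $\cz^e/\cz^{e-1}$ is the filtered colimit of the presheaves $\mathcal F/\mathcal F'$. It is therefore enough to show that each map $\mathcal F/\mathcal F'\to\cz^e/\cz^{e-1}$ is $\ba^1$-homotopic to zero, since it then induces zero on the homology of $C_*$ \cite[Lemma 2.18]{MVW}.

Let $S$ be the disjoint union of the varieties over which the chosen generators are defined, and let $\Sigma$ be the union of their supports. Choose $\pi$ and $\sigma$ by Lemma \ref{L:generic}.

\smallskip\noindent\emph{The homotopy.}
For $Z\in\mathcal F(U)$, the cycle $(1\times\pi)_*Z$ has codimension $j$ in $U\times\bp^n$. Its affine cone is invariant under scaling, so it defines a cycle $C(Z)$ of codimension $j$ in the total space of $(L^m)^{\oplus(n+1)}$ over $U\times\ba^1\times P$. Let $\Phi(Z)$ be the pullback of $C(Z)$ along the section $\pi+t\sigma$, where $t$ is the coordinate on $\ba^1$.

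The intersection has fibers of dimension at most $d$ over $U\times\ba^1$. For $t=0$ this holds because $\pi$ is finite, and for $t\ne0$ it follows from (3). So the intersection is proper, and $\Phi(Z)\in\cz(U\times\ba^1)$. Proper pushforward and proper intersection commute with pullback in $U$ \cite[Chapter 6]{Fu2}. Hence $\Phi:\mathcal F\to\cz(-\times\ba^1)$ is a linear map of presheaves. Write $\Phi_t$ for its value at $t$. Then $\Phi_0(Z)=(1\times\pi)^*(1\times\pi)_*Z$.

\smallskip\noindent\emph{The homotopy preserves the filtration.}
Let $Z\in\cz(U)$ be one of the chosen generators, and write $|Z|$ for its support. Then $\Phi(Z)$ is effective and integral. Its support has finite fiber over $(u,t,x)$ if $t\ne0$, by (3). Over $(u,0,x)$ the fiber is contained in $\Theta_{u,x}\cup(|Z|_u\cap P_x)$. By (1), $\Phi(Z)$ obeys the same bound on fiber dimensions as $Z$ does, and it is finite over $U\times\ba^1\times V$.

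We check that it is a cocycle there. Put $R=H^0(\bp^j,\co(m))^{n+1}$. Pulling back the cone along the evaluation map gives an effective cycle on $U\times R\times\bp^j$. Let $O\subset U\times R$ be the open set over which this cycle is finite. It is a cocycle on $O$, because $O$ is smooth. After trivializing $\co_{\overline X}(1)$ locally on $V$, we have a morphism
$$
U\times\ba^1\times V\longrightarrow O,\qquad(u,t,x)\longmapsto\bigl(u,(\pi+t\sigma)|_{P_x}\bigr).
$$
The pulled back cocycle has cycle $\Phi(Z)$, since over the dense smooth locus both are given by the same intersection product.

It follows that $\Phi$ maps $\mathcal F$ into $\cz^e(-\times\ba^1)$ and $\mathcal F'$ into $\cz^{e-1}(-\times\ba^1)$, and that $\Phi_1$ maps $\mathcal F$ into $\cz^0$.

\smallskip\noindent\emph{The residual cycle.}
It remains to prove that $Z'=\Phi_0(Z)-Z$ lies in $\cz^{e-1}(U)$ for each chosen generator $Z$. Every prime component of $Z$ occurs with positive multiplicity in its own image under $\Phi_0$ \cite[Proposition 7.1]{Fu2}. So $Z'$ is effective, and by (C) it is a cocycle on $U\times V$.

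Now let $x\in X\setminus V\subset X^\circ$ and $p\in P_x\setminus\Theta_{u,x}$. If $p\notin|Z|_u$, then $(u,p)$ is not in the support of $\Phi_0(Z)$. Suppose that $p\in|Z|_u$ and that $\pi$ is \'etale at $p$. Then $1\times\pi$ is a local analytic isomorphism at $(u,p)$, and no other point of $|Z|$ has the same image. So $\Phi_0(Z)=Z$ near $(u,p)$. In both cases $(u,p)\notin|Z'|$. By (1) and (2), the fiber of $|Z'|$ over $(u,x)$ has dimension at most $e-1$.

Thus $\Phi$ induces a homotopy from the natural map $\mathcal F/\mathcal F'\to\cz^e/\cz^{e-1}$ to zero.
\end{proof}

\section{Injectivity in weight two}

This section proves the remaining part of Theorem \ref{T:main}.

\begin{theorem}\label{T:two}
For every variety $X$, the map $ch_2:A_2^\sst(X)\to M_2^\sst(X)$ is injective on all homotopy groups.
\end{theorem}

We will map $M_2$ to a presheaf that differs from $A_2$ only by coherent cohomology. Let $\widetilde\Omega^1$ be the quasi-coherent Zariski sheaf $H^0_\cdh(-,\Omega^1)$. Since our varieties are seminormal, $H^0_\cdh(-,\co)=\co$ \cite{HJ}. So the map that defines $N_2$ factors as
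$$
R\Gamma(X,L\Omega^{<2})\longrightarrow R\Gamma_{\mathrm{Zar}}(X,\co\to\widetilde\Omega^1)\longrightarrow R\Gamma_\cdh(X,\Omega^{<2}).
$$
The second arrow is an equivalence on quotient varieties, by Lemma \ref{L:quot} applied to affine open subsets. Let $N'(X)$ be the cone of the first arrow, shifted by $3$. In terms of the cotangent complex,
$$
N'(X)=R\Gamma\bigl(X,\cone(L_{X/\bq}\to\widetilde\Omega^1)\bigr)[2].
$$
We obtain a map $N'\to N_2$ that is an equivalence on quotient varieties.

\begin{lemma}\label{L:kunneth}
For $U$ smooth and affine, $N'(X\times U)\simeq N'(X)\otimes_\bc\co(U)$, naturally in $U$.
\end{lemma}

\begin{proof}
By Zariski descent we may assume that $X$ is affine. Take a proper cdh hypercover $X_\bullet\to X$ by smooth varieties. On smooth varieties $\widetilde\Omega^1=\Omega^1$ \cite{CHW}, so $\widetilde\Omega^1(X\times U)$ is the equalizer of $\Omega^1(X_0\times U)\rightrightarrows\Omega^1(X_1\times U)$. Take sections and equalizers in the exact sequences
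$$
0\to\Omega^1_{X_a/\bq}\boxtimes\co_U\to\Omega^1_{X_a\times U/\bq}\to\co_{X_a}\boxtimes\Omega^1_{U/\bc}\to0.
$$
This gives an exact sequence
$$
0\to\widetilde\Omega^1(X)\otimes_\bc\co(U)\to\widetilde\Omega^1(X\times U)\to\co(X)\otimes_\bc\Omega^1_{U/\bc}(U)\to0,
$$
in which the last map is onto because it is already onto on K\"ahler forms. The transitivity triangle of cotangent complexes for $X\times U\to X\to\operatorname{Spec}\bq$ maps to this sequence, by an isomorphism on the third term. Taking cones proves the lemma.
\end{proof}

\begin{lemma}\label{L:sub}
Let $\Lambda$ be a complex vector space, and let $I\subset\Lambda\otimes_\bc\co$ be a subpresheaf of $\bq$-vector spaces on smooth affine varieties. Then $\real(\Lambda\otimes\co)=0$, and $\real I$ is concentrated in degree $0$.
\end{lemma}

\begin{proof}
Multiplication by $t\in\ba^1$ is a homotopy from zero to the identity of $\Lambda\otimes\co$. This proves the first claim.

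Regard sections of $I$ as maps to $\Lambda$. Let $\Lambda'$ be the complex span of the values of all those $\varphi\in I(U)$ for which $U$ is connected and $\varphi$ vanishes at some point. Let $W\subset\Lambda'$ be the span of the values of finitely many such sections $\varphi_i$. The images of their differentials, taken at all points, span $W$. So a suitable sum
$$
\psi(v_1,\dots,v_N)=\sum_a\varphi_{i_a}(v_a)
$$
is a section of $I$ on a product of varieties which, as a map to $W$, is smooth at some point. Its image contains a dense open subset of $W$. Hence every element of $W$ is a difference of two values of $\psi$, and $W\subset I(\pt)$. The translates $\psi+w$, restricted to the open set where $\psi$ is smooth, are sections of $I$ that form a smooth cover of $W$. Therefore every map from a smooth variety to $W$ is \'etale locally a section of $I$.

Put $I'=I+\Lambda'\otimes\co$. We have shown that $I'/I$ is locally zero. On connected varieties, $I'/(\Lambda'\otimes\co)$ agrees with the constant presheaf $I(\pt)/\Lambda'$. By (R2) and the first claim, $\real I\simeq I(\pt)/\Lambda'$.
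\end{proof}

\begin{proof}[Proof of Theorem \ref{T:two}]
Put $J=\tau_{\ge0}(H_2\times_{N_2}N')$. The map $J\to H_2$ is an equivalence on quotient varieties, and hence so is $C_*J\to H_2$. By Proposition \ref{P:built} and Lemma \ref{L:formal}(1), the map $M_2\to H_2$ lifts to $J$.

The fiber sequence $K^{(2)}\to H_2\times_{N_2}N'\to N'$ gives a map $\iota:A_2\to J$. Both $\iota$ and the composite $A_2\to C_*M_2\to C_*J$ lift $A_2\to H_2$. So they agree as maps to $C_*J$, again by Lemma \ref{L:formal}(1). It suffices, then, to prove that $\iota^\sst$ is injective on homotopy groups.

The cofiber $T$ of $\iota$ is connective. It has $\pi_iT=\pi_iN'$ for $i\ge1$, and $\pi_0T\subset\pi_0N'$. By Lemmas \ref{L:kunneth} and \ref{L:sub}, the presheaves $\pi_iT(X\times-)$ have zero realization for $i\ge1$, and the realization of $\pi_0T(X\times-)$ is concentrated in degree $0$. Since $\real$ preserves connectivity, $\pi_{q+1}T^\sst(X)=0$ for all $q\ge0$. The long exact sequence of $\iota^\sst$ gives the result.
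\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main} and Corollary \ref{C:bott}]
Part (1) of the theorem is Corollary \ref{C:low} together with Theorem \ref{T:high}, and part (2) is Theorem \ref{T:two}. Multiplicativity was shown in Section 2.

The Bott class has weight $1$, since $L^jH^{2j-2}(\pt)=0$ for $j\ne1$. The kernel and cokernel of $ch$ are weight-graded modules over $\bq[b]$, concentrated in weights $2,\dots,s$. So $b^{s-1}$ annihilates them.
\end{proof}

\section{Products with the symmetric square of the plane}

We turn to Theorem \ref{T:sharp}. From now on differential forms are taken over $\bc$ unless marked otherwise.

Let $Y=SP^2(\bp^2)$. It is a normal fourfold whose singular locus is the image of the diagonal, a copy of $\bp^2$. Let $x,y$ be the two hyperplane classes on $\bp^2\times\bp^2$, and put
$$
h=x+y,\qquad\gamma=x^2+y^2 .
$$
The invariants of $\bq[x,y]/(x^3,y^3)$ under the involution have basis $1,h,h^2,h^3,h^4,\gamma$. So by Lemma \ref{L:quot}, for smooth $W$ the complex $H_j(Y\times W)$ is connective, and $\bigoplus_j\pi_0H_j(Y\times W)$ is free over $CH^*(W)_\bq$ on these six classes. Let
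$$
\kappa:\pi_0H_j(Y\times W)\longrightarrow CH^{j-2}(W)_\bq
$$
be the coefficient of $\gamma$. Lemma \ref{L:quot} also identifies $M_j^\sst(Y\times W)$ with $H_j^\sst(Y\times W)$, and under this identification $ch_j$ is induced by $A_j\to H_j$.

\begin{lemma}\label{L:obstruction}
If $\xi\in\pi_0H_j(Y\times W)$ comes from $\pi_0A_j(Y\times W)$, then the class of $\kappa(\xi)$ in $H^{j-2}(W,\Omega_W^{j-2})$ is zero.
\end{lemma}

\begin{proof}
The Atiyah class gives a natural Chern character from $K_0$ of any variety to the cohomology of its sheaves of K\"ahler forms. So the class of $\xi$ in $H^j(\bp^2\times\bp^2\times W,\Omega^j)$ is pulled back from $H^j(Y\times W,\Omega^j)$.

Restrict to the diagonal $\bp^2\times W$ and apply the bundle map
$$
\Omega^1_{\bp^2}\oplus\Omega^1_{\bp^2}\oplus\Omega^1_W\longrightarrow\Omega^1_{\bp^2}\oplus\Omega^1_W,\qquad(a,a',w)\longmapsto(a-a',w).
$$
This defines a ring homomorphism
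$$
\rho:H^*(\bp^2\times\bp^2\times W,\Omega^*)\longrightarrow H^*(\bp^2\times W,\Omega^*).
$$
It is the identity on classes from $W$, and $\rho(x)=x$, $\rho(y)=-x$. Hence $\rho(h)=0$ and $\rho(\gamma)=2x^2$. So the coefficient of $x^2$ in $\rho(\xi)$ is twice the class of $\kappa(\xi)$.

On the other hand, the differential of a symmetric function satisfies $a=a'$ along the diagonal. So on classes pulled back from $Y\times W$, the map $\rho$ factors through $H^j(\bp^2\times W,pr_W^*\Omega^j_W)=H^j(W,\Omega_W^j)$. The coefficient of $x^2$ is therefore zero.
\end{proof}

Taking $W$ to be a point, we see that the Chern character of every algebraic vector bundle on $Y$ is a polynomial in $h$. In particular the holomorphic and topological $K$-theories of $Y$ differ rationally.

\begin{proof}[Proof of Theorem \ref{T:sharp}(1)]
Put $k=j-2$ and $M=E^q\times\bp^{s-2-q}$, so that $X=Y\times M$. Let $\eta$ be the hyperplane class of the last factor. Given a linear form $\ell$ on $H^k(M,\Omega^{k-q})$, define for smooth affine $U$ a natural map
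$$
\lambda:CH^k(M\times U)_\bq\to H^k(M\times U,\Omega^k)\to H^k(M,\Omega^{k-q})\otimes\Omega^q(U)\xrightarrow{\ \ell\ }\Omega^q(U),
$$
where the second arrow is a K\"unneth projection.

The values of $\lambda$ are closed forms. Indeed, the class of a cycle lifts to $H^{2k}(M\times U,\Omega^{\ge k})$. By the Hodge decomposition of $M$, the corresponding summand of that group is $H^k(M,\Omega^{k-q})\otimes H^q(\Omega^{\ge q}(U))$. We therefore have a map of presheaves
\begin{equation}\label{E:functional}
H_j(X\times-)\to\pi_0H_j(X\times-)\xrightarrow{\lambda\kappa}\Omega^q_{\mathrm{closed}}\to\Omega^\bullet[q]\simeq C^*(-;\bc)[q],
\end{equation}
where the last equivalence is the algebraic de Rham theorem. By adjunction, \eqref{E:functional} corresponds to a $\bq$-linear map $\theta:\pi_qH_j^\sst(X)\to\bc$. By Lemma \ref{L:obstruction}, $\lambda\kappa$ vanishes on $\pi_0A_j(X\times-)$. Since $A_j$ is connective, the restriction of \eqref{E:functional} to $A_j(X\times-)$ is null. So $\theta$ vanishes on the image of $ch_j$.

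It remains to choose $\ell$ so that $\theta\ne0$. Take $U=(E\setminus\{0\})^q$. Let $\mathcal P_i$ be the Poincar\'e bundle on the $i$th factors of $E^q$ and $U$, and put
$$
\alpha=c_1(\mathcal P_1)\cdots c_1(\mathcal P_q)\,\eta^{k-q}\in CH^k(M\times U).
$$
The Hodge class of $\mathcal P_i$ is a nonzero element of $H^1(E,\co)\otimes\bc\,dz_i$, where $dz_i$ is an invariant form. Also $\eta^{k-q}\ne0$, because $k\le s-2$. So for a suitable $\ell$ we have $\lambda(\alpha)=dz_1\wedge\dots\wedge dz_q$, which is nonzero in $H^q(U;\bc)$. The class $\gamma\alpha$ defines a map $\bq[U]\to H_j(X\times-)$ whose composite with \eqref{E:functional} is this cohomology class. Hence $\theta\ne0$, and $ch_j$ is not onto in degree $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sharp}(2)]
Now $X=Y\times E\times\bp^{s-3}$, and $\eta$ is again the hyperplane class of the last factor. We have $\eta^{j-3}\ne0$ since $j\le s$. For $U$ smooth, affine and connected, and $\xi\in\pi_0A_j(X\times U)$, let $\mu(\xi)\in\Pic(E\times U)_\bq$ be the coefficient of $\eta^{j-3}$ in $\kappa(\xi)$.

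By Lemma \ref{L:obstruction}, the class of $\mu(\xi)$ in $H^1(E\times U,\Omega^1)$ is zero. For a line bundle on $E\times U$, the component of this class in $H^1(E,\co)\otimes\Omega^1(U)$ is the derivative of the classifying map $U\to\Pic(E)$. So $\mu(\xi)|_u\in\Pic(E)_\bq$ does not depend on $u$. By (R3), $\mu$ induces a homomorphism
$$
\mu:\kh^0(X)^{(j)}\longrightarrow\Pic(E)_\bq .
$$

Let $\cl$ be a line bundle of degree zero on $E$ that is defined over $\overline\bq$. We claim that
$$
\gamma\,c_1(\cl)\,\eta^{j-3}\in\pi_0H_j(X)
$$
lifts to a class $\xi_\cl\in\pi_0A_j(X)$. By Theorem \ref{T:EM}(2), it is enough to show that its image in $H^{2j}_\cdh(X,\widehat{L\Omega}^{\ge j}_{-/\bq})$ is zero. This image is a product, one of whose factors is pulled back from the class of $\cl$ in
$$
H^2(E_{\overline\bq},\Omega^{\ge1}_{-/\bq})=H^1(E_{\overline\bq},\Omega^1_{E/\overline\bq}).
$$
The automorphism $-1$ of $E$ acts trivially on this group and takes $\cl$ to $\cl^{-1}$. So the class of $\cl$ vanishes, and the claim follows.

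We have $\mu(\xi_\cl)=\cl$. On the other hand, $\cl$ is algebraically equivalent to zero, so $ch_j(\xi_\cl)=0$ by (R3) applied to $H_j(X\times-)$. Thus the image of $\ker ch_j$ under $\mu$ contains $E(\overline\bq)\otimes\bq$. This space has infinite dimension by \cite{FJ}.
\end{proof}

\end{document}
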